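\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator\spa{span}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dhom}{d_{\rm hom}}
\newcommand{\dpar}{d_{\rm par}}

\begin{document}

\title{Generic homogeneous hypersurfaces and generic hyperspheres with parallel cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the generic member of two classes of non-degenerate real hypersurfaces of large dimension $n$. In every indefinite signature, all improper affine hyperspheres with parallel cubic form outside a set of smaller dimension are graphs of explicit quartic polynomials. This gives the exact dimension of the space of these hyperspheres. We then assume only homogeneity. If the index of the second fundamental form is at least a fixed fraction of $n$, then all affinely or projectively homogeneous hypersurfaces, outside a set whose codimension grows at least like $n^2$, are projectively equivalent to members of one explicit family of quartic hypersurfaces. In both families the coefficients are subject to no equations.
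\end{abstract}

\section{Introduction}

The affine metric $h$ and the cubic form $C$ are the basic invariants of a non-degenerate hypersurface in affine space. A Blaschke hypersurface whose cubic form is parallel for the Levi-Civita connection $\hat\nabla$ of $h$ is an affine hypersphere \cite{BNS}, and it is locally homogeneous \cite{Hil15},\cite{Hil21}. Much work has gone into classifying both the hypersurfaces with $\hat\nabla C=0$ and the far larger class of all homogeneous hypersurfaces.

The proper affine hyperspheres with $\hat\nabla C=0$ come from the semi-simple Jordan algebras and are therefore known \cite{Hil15}; see \cite{Kob} for an intrinsic treatment of the definite case. The improper ones have been listed in dimensions $n=2,3,4,5$ in \cite{MN},\cite{HL},\cite{HLLV4},\cite{Hil21}, respectively, and for definite and Lorentzian metrics in \cite{HLV},\cite{HLLV}. Hildebrand \cite{Hil21} identified them with the nilpotent metrised Jordan algebras and concluded that no complete list can be expected.

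Homogeneous surfaces were classified in \cite{DKR},\cite{EE} under the affine group and studied in \cite{NS} under the projective group. In arbitrary dimension there are constructions from nilpotent associative algebras \cite{FK} and from left-symmetric algebras \cite{Fox}, and there are results for Hessian rank one \cite{Mer}. A complete list is not expected here either.

In such a situation one can still ask what almost all members of the class look like. For $p$-groups and for Lie, associative and commutative algebras the leading term of the number of parameters was found by Higman \cite{Hig}, Sims \cite{Sims}, Neretin \cite{Ner} and Poonen \cite{Poo}. A leading term alone does not identify the generic member.

\medskip

In this paper we identify the generic member of both classes of hypersurfaces. We consider germs $x_{n+1}=\frac12\la x,x\ra+O(x^3)$, where $\la\cdot,\cdot\ra$ is a fixed scalar product of signature $(n-k,k)$, $k\le n/2$, on $E=\mathbb R^n$. The germs in either class form a semi-algebraic set, and ``almost all'' means all outside a subset of smaller dimension. Write $|x|^2=\la x,x\ra$ and split $x=p+w+w'+q$ so that $|x|^2=2\la p,q\ra+|w|^2+|w'|^2$.

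For large $n$ and every $k\ge1$, almost all improper affine hyperspheres with $\hat\nabla C=0$ are of the form
\begin{equation}\label{par}
x_{n+1}=\la p,q\ra+G(q)+\tfrac12|w|^2+\la w,B(q)\ra+\tfrac14|B(q)|^2
\end{equation}
(Theorem \ref{th_par}). Here $w'$ is absent, $G$ is any cubic form, and $B$ is any quadratic map.

For large $n$ and $k\ge\varepsilon n$, almost all homogeneous hypersurfaces are projectively equivalent to
\begin{equation}\label{hom}
x_{n+1}=\la p,q\ra+G(q,w')+\frac t2|w'|^2+\frac{|w+B(q,w')|^2}{2t},\qquad t=1+\ell(q)
\end{equation}
(Theorem \ref{th_hom}). Here $\ell$ is any linear form, and the cubic form $G$ and the quadratic map $B$ are only required to have degree at most one in $w'$. No assumption is made on the symmetry group or on its isotropy subgroup.

As in the work of Sims, the proofs begin by fixing the structure constants along a small subspace. We then follow the pattern of the stability method of extremal combinatorics \cite{Sim}. A nearly largest family is shown to be close to the model family, and every remaining deviation is shown to cost more parameters than it brings.

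Section \ref{sec_graph} sets up the spaces of germs and treats the families \eqref{par}, \eqref{hom}. Section \ref{sec_lin} contains three lemmas from linear algebra, which we apply in Section \ref{sec_tan} to the tangent spaces of large families. The two main theorems are proved in Sections \ref{sec_hom} and \ref{sec_par}. In Section \ref{sec_other} we discuss other classes of hypersurfaces and the limits of the results.

\section{Graph immersions and their symmetries}\label{sec_graph}

In this section we express homogeneity by algebraic equations and count the members of the two families.

We identify $E$ with its dual and write $A^*$ for the adjoint of $A$. For a function $G$ on $E$ we put $A\cdot G=dG(Ax)$. When subspaces are inserted into a multilinear map, we mean the span of the values. For a power series $F=F_2+F_3+\cdots$ with $F_2=\frac12|x|^2$, let $T_j$ be the tensor of $j$-th derivatives at the origin, and let $C=T_3$. We freely use semi-algebraic choice, generic smoothness and the formula for the dimension of fibres \cite{vdD}.

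\subsection{Frames}

A projective vector field which is tangent to the graph of $F$ and has the value $v\in E$ at the origin has the components
\[ \big(v+A_vx+x_{n+1}\beta_v,\ \la v,x\ra+\lambda_vx_{n+1}\big)-\big(\la\mu_v,x\ra+\nu_vx_{n+1}\big)(x,x_{n+1}). \]
We denote it by $X_v$. Tangency means that
\begin{equation}\label{tang}
dF(v+A_vx+F\beta_v)=\la v,x\ra+\lambda_vF+\big(\la\mu_v,x\ra+\nu_vF\big)\big(dF(x)-F\big).
\end{equation}

\begin{definition}
A {\sl frame} for $F$ is a linear map $v\mapsto X_v$ on $E$ satisfying \eqref{tang}. The set of all $F$ which have a frame is denoted by $\cH_{n,k}$.
\end{definition}

Thus $\cH_{n,k}$ is the set of locally projectively homogeneous germs with the given 2-jet. A formal solution of \eqref{tang} converges, because its graph is parametrised by $v\mapsto\exp(X_v)(0)$. On putting $v=x$ in \eqref{tang} we see that the frame determines $F$, and that the coefficients of $F$ are polynomials in the frame. By the Hilbert basis theorem the frames form an algebraic set, and finitely many coefficients separate the members of $\cH_{n,k}$. Hence $\cH_{n,k}$ is a semi-algebraic set.

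Put $A'_v=A_v^*-\lambda_vI$. The terms of degrees $2,3,4$ in \eqref{tang} give
\begin{align}
C(v,x,y)&=-\la A_vx+A'_vx,y\ra,\label{e2}\\
\partial_vF_4+A_v\cdot F_3&=\lambda_vF_3-\la\beta_v-\mu_v,x\ra F_2,\label{e3}\\
\partial_vF_5+A_v\cdot F_4&=\lambda_vF_4+\la2\mu_v-\beta_v,x\ra F_3-F_2\,\partial_{\beta_v}F_3+\nu_vF_2^2.\label{e4}
\end{align}

For $\kappa,\kappa'\in E$ and $\delta\in\mathbb R$ the projective transformation
\begin{equation}\label{gauge}
(x,x_{n+1})\mapsto\frac{(x-x_{n+1}\kappa',\ x_{n+1})}{1+\kappa(x)+\delta x_{n+1}}
\end{equation}
acts on $\cH_{n,k}$ and on frames. It replaces $A_vx$ and $\lambda$ by
\begin{equation}\label{gaugeA}
A_vx-\kappa(v)x-\kappa(x)v-\la v,x\ra\kappa'\qquad\mbox{and}\qquad\lambda-\kappa+\kappa'.
\end{equation}
If $\kappa=\kappa'=0$, it replaces $\beta_v,\mu_v$ by $\beta_v-\delta v$, $\mu_v+\delta v$.

For any frame put
\[ \ell=\lambda/3,\qquad P_v=A_v-\ell(v)I,\qquad P'_v=P_v^*-\ell(v)I=A'_v+\ell(v)I, \]
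and define the subspaces
\[ N_1=P_EE,\qquad N_2=P'_EE,\qquad K_1=N_1\cap N_2^\perp,\qquad K_2=N_2\cap N_1^\perp. \]

\begin{definition}
A frame is {\sl reduced} if $\beta=\mu=\nu=0$. Its {\sl defect} is the rank $r=\dim N_i/K_i$ of the pairing between $N_1$ and $N_2$.
\end{definition}

If $p\perp N_1+N_2$, then $P_vp=\ell(v)p$, and $\partial_pF_3=0$ by \eqref{e2}. For a reduced frame, induction on the degree in \eqref{tang} then gives
\begin{equation}\label{ruled}
\partial_pF=\la p,x\ra.
\end{equation}

\subsection{A family of quartics}

Let $E=Z\oplus W\oplus W'\oplus V$ be a decomposition, and write $x=p+w+w'+q$ accordingly. Let $a,b,b'$ be the dimensions of $V,W,W'$. We denote by $\cK$ the space of cubic forms which do not depend on $p$, have degree at most one in $w$, and have degree at most one in $w'$. We also regard them as symmetric trilinear forms. The dimension of $\cK$ is
\[ f(a,b,b')=\binom{a+2}3+(b+b')\binom{a+1}2+abb'. \]

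The decomposition is {\sl adapted} to a subspace $N$ if $N=Z\oplus W$, $N^\perp=Z\oplus W'$, and $V$ is isotropic and orthogonal to $W\oplus W'$. Every subspace has an adapted decomposition. In it $\dim Z=a\le k$, and $\cK$ depends only on $N$, so we write $\cK(N)$. Formulas \eqref{par} and \eqref{hom} refer to adapted decompositions, with $B$ taking values in $W$.

The isotropic subspaces of dimension $a\le k$ depend on $g(a)=a(n-a)-\binom{a+1}2$ parameters, and the subspaces $N$ with given $a,b,b'$ on $g(a)+bb'$ parameters. Put
\begin{gather*}
d(a,b,b')=f(a,b,b')+g(a)+bb',\\
\dhom=\max_{a\le k,\ 2a+b+b'=n}d(a,b,b'),\qquad\dpar=\max_{a\le k}d(a,n-2a,0).
\end{gather*}
Suppose that $n\to\infty$ and $k/n\to\tau>0$. Maximising the cubic part of $f$ gives
\begin{equation}\label{asy}
\begin{aligned}
\dhom/n^3&\to\tfrac14\tau_1-\tfrac12\tau_1^2+\tfrac16\tau_1^3,&\qquad\tau_1&=\min(\tau,1-1/\sqrt2),\\
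\dpar/n^3&\to\tfrac12\tau_2^2-\tfrac56\tau_2^3,&\tau_2&=\min(\tau,2/5).
\end{aligned}
\end{equation}
Under the constraints $a\le k$, $2a+b+b'\le n$ the limiting maximisers are unique. Hence $f(a,b,b')\ge\dhom-o(n^3)$ forces $(a,b,b')/n\to(\tau_1,\frac12-\tau_1,\frac12-\tau_1)$. Likewise, $f(a,b,0)\ge\dpar-o(n^3)$ forces $(a,b)/n\to(\tau_2,1-2\tau_2)$. All these limits exceed $\eta=\frac12\min(\tau,\frac15)$.

\begin{lemma}\label{model}
The germ \eqref{hom} has a reduced frame with $\lambda=3\ell$, $N_1\subset N$ and $N_2\subset N^\perp$.

Conversely, let a germ have a reduced frame with $N_1\subset N$ and $N_2\subset N^\perp$. Suppose that $b,b'\ge2$, or that $\ell$ vanishes on $N+N^\perp$. Then the germ has the form \eqref{hom} in every decomposition adapted to $N$.
\end{lemma}

\begin{proof}
The two inclusions say that $P_vE\subset N$ and $P_v|_N=\ell(v)I$.

Let $F$ be given by \eqref{hom}, and let $\mathcal Q$ be the span of the affine functions and the products $q_iq_j$, $q_iw'_j$. The following affine vector fields on $E$ map $F$ into $\mathcal Q$:
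\[ \partial_u\ \ (u\in Z),\qquad t\partial_u\ \ (u\in W),\qquad\partial_u-(\partial_uB)\partial_w\ \ (u\in W'\oplus V,\ \ell(u)=0). \]
If $u\in V$ and $\ell(u)=1$, then the field
\[ (q+u)\partial_q+w'\partial_{w'}+2p\,\partial_p+(2w-\partial_uB)\partial_w \]
maps $t$ to $t$, $w+B$ to $2(w+B)$, and $F$ into $3F+\mathcal Q$. In each case we remove the quadratic part of the error by adding a field $M(q,w')\partial_p$ with $M$ linear. The affine part is absorbed by the $x_{n+1}$-component. This gives the required frame.

For the converse, \eqref{e2} shows that $C(Z,E,E)=0$, and that $C(v,x,y)$ equals $-\ell(v)\la x,y\ra$ for $x,y\in N$ and $\ell(v)\la x,y\ra$ for $x,y\in N^\perp$. If $b,b'\ge2$, the symmetry of $C$ forces $\ell$ to vanish on $N$ and on $N^\perp$. Hence
\[ F_3-\tfrac12\ell(q)\big(|w'|^2-|w|^2\big)\in\cK(N). \]
Writing this cubic as $G+\la w,B\ra$, we obtain a germ $F^0$ of the form \eqref{hom} with $F^0_3=F_3$. Let $P^0$ belong to the frame just constructed for $F^0$. By \eqref{e2} the operator $D=P_v-P^0_v$ is skew. It maps into $N$ and vanishes on $N$, so its image lies in $Z$. Therefore $D\cdot F^0=\la Dx,x\ra=0$. The given frame is thus also a frame for $F^0$, and $F=F^0$.
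\end{proof}

\begin{lemma}\label{lower}
Fix $\varepsilon>0$, let $k\ge\varepsilon n$, and let $n$ be large. The germs \eqref{hom} with $\ell=0$ form a set of dimension $\dhom$. The images of all germs \eqref{hom} under the transformations \eqref{gauge} form a set of dimension at most $\dhom+3n$.
\end{lemma}

\begin{proof}
By Lemma \ref{model} one decomposition suffices for each $N$. This gives the upper bounds.

For the lower bound take maximising $a,b,b'$ and $\ell=0$. It is enough to show that for generic $B$ the subspace $N$ can be recovered from $F_4=\frac12|B|^2$ as $\{u\,|\,\partial_uF_4=0\}$. This condition is Zariski open, so one example suffices. We have $a\ge2$ and $b\ge2+b'/2$. In an orthonormal basis of $W$, let the nonzero components of $B$ be $\sum q_i^2$ and $q_1w'_{2j-1}+q_2w'_{2j}$ for $j\le\lceil b'/2\rceil$, where $w'_{b'+1}=0$. If $\partial_uF_4=0$, then the terms free of $w'$ show that $u$ has no $V$-component. The remaining terms show that it has no $W'$-component.
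\end{proof}

\subsection{Parallel cubic form}

Let $\cJ_{n,k}$ be the set of germs $F=F_2+F_3+\cdots$ whose graph is an improper affine hypersphere with vertical affine normal and $\hat\nabla C=0$. We use the following result of Hildebrand.

\begin{theorem}[{\cite[Section 4]{Hil21}}]
The members of $\cJ_{n,k}$ are the polynomials $F=\sum_{j\ge2}\frac{(-1)^j}j\la x,x^{j-1}\ra$, where $J=(E,\bullet)$ is a nilpotent Jordan algebra whose multiplication operators $L_v$ are self-adjoint. A frame for $F$ is given by $A_v=L_v$ and $\beta=\mu=\lambda=\nu=0$.
\end{theorem}

Here $C(x,y,z)=-2\la x\bullet y,z\ra$. Let $Z$ be isotropic and $C\in\cK(Z^\perp)$. Then all products of four elements vanish, so $J$ is a nilpotent Jordan algebra. Since $x^2$ is minus the gradient of $F_3$, the corresponding germs are exactly those in \eqref{par}. For generic $B$ and $G$ the annihilator of $J$ is the sum of $Z$ and a non-degenerate subspace of $W$, and hence it determines $Z$. Therefore the germs \eqref{par} form a subset of $\cJ_{n,k}$ of dimension $\dpar$.

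\section{Multilinear maps}\label{sec_lin}

In this section we collect the linear algebra we need. In asymptotic statements all objects depend on $n$, which runs through a sequence tending to infinity. A subspace is {\sl small} if its dimension is $o(n)$. We write $U\lesssim U'$ if $(U+U')/U'$ is small, and $U\approx U'$ if also $U'\lesssim U$. The relation $\approx$ is compatible with sums, intersections and orthogonal complements.

We use a standard property of maps of maximal rank, as in Flanders \cite{Fla}. Let $\Psi_s$ be a continuous family of linear maps whose rank is maximal at $s=0$. A vector which lies in the image of $\Psi_s$ for all $s\ne0$ then lies in the image of $\Psi_0$. Taking $\Psi_s=\Phi(v_0+sv,\cdot)$ gives the first lemma.

\begin{lemma}\label{flanders}
Let $\Phi$ be a bilinear map, and let $\Phi(v_0,\cdot)$ have maximal rank. If $\Phi(v_0,x)=0$, then $\Phi(v,x)$ lies in the image of $\Phi(v_0,\cdot)$ for all $v$.
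\end{lemma}

\begin{lemma}\label{span}
Let $\Phi:E\times E\to E\oplus E$ be bilinear and $2\le j\le\sqrt n$. Then there are subspaces $R_j,Y_j,E_j$ with $\Phi(E_j,E_j)\subset\Phi(R_j,Y_j)$ and
\[ \dim R_j\le3j^2,\qquad\dim Y_j\le6n/j,\qquad\dim E/E_j\le4n/j. \]
\end{lemma}

\begin{proof}
Put $m=\lceil n/j^2\rceil$ and start with $R=Y=0$. Choose $x_1,\dots,x_j$ and $y_1,\dots,y_m$ so as to maximise the rank of the map $\Psi$ on $\mathbb R^j\otimes\mathbb R^m$ which sends the basis vectors to $\Phi(x_i,y_l)$ modulo $\Phi(R,Y)$. If $\Psi$ is injective, add the $x_i$ to $R$ and the $y_l$ to $Y$, and repeat. This happens at most $2j$ times.

Otherwise, after linear changes of the two tuples, there is a relation $\Phi(x_1,y_1)+\dots+\Phi(x_i,y_i)\equiv0$. Perturbing $x_1$ or $y_1$ shows that $\Phi(E,y_1)$ and $\Phi(x_1,E)$ lie in the image of $\Psi$. So the subspace $E_j=\{x\,|\,\Phi(x,y_1)\equiv\Phi(x_1,x)\equiv0\}$ has codimension at most $2jm$. For $x,y\in E_j$ replace $x_1,y_1$ by $x_1+sx$, $y_1+sy$. The left side of the relation becomes $s^2\Phi(x,y)$, so $\Phi(x,y)$ lies in the image of $\Psi$. We finish by adding the last two tuples to $R$ and $Y$.
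\end{proof}

Let $\pi_V,\pi_W,\pi_{W'}$ be the projections of a decomposition $E=Z\oplus W\oplus W'\oplus V$. An ordered triple of them is {\sl admissible} if it contains each of $\pi_W,\pi_{W'}$ at most once.

\begin{lemma}\label{vanish}
Let $U_1,U_2,U_3\subset E$ be subspaces, and let $f_{il}:U_i\to E$ be a bounded number of linear maps. Suppose that $\sum_l\psi(f_{1l}x,f_{2l}y,f_{3l}z)=0$ on $U_1\times U_2\times U_3$ for all $\psi$ in a subspace of $\cK$ of codimension $o(n^3)$. Then, after passing to a subsequence and to subspaces of codimension $o(n)$ in the $U_i$, we have
\[ \sum_l\pi_1f_{1l}x\otimes\pi_2f_{2l}y\otimes\pi_3f_{3l}z=0 \]
for every admissible triple $(\pi_1,\pi_2,\pi_3)$.
\end{lemma}

\begin{proof}
Let $\Xi(x,y,z)$ be the sum of these tensors over all admissible triples. They lie in independent subspaces of $E^{\otimes3}$, so we have to achieve $\Xi=0$. The image of $\Xi(x,y,z)$ in $S^3E$ lies in a subspace which pairs perfectly with $\cK$, and it represents the given functional. Hence these images span a space of dimension $o(n^3)$.

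Let $\mathcal L_i$ be the span of all maps $\pi f_{il}$, where $\pi$ is one of the three projections. If along a subsequence $\mathcal L_i$ contains a nonzero map of rank $o(n)$, replace $U_i$ by its kernel. This lowers $\dim\mathcal L_i$. After a bounded number of steps all nonzero elements of the $\mathcal L_i$ have rank at least $cn$ for some $c>0$.

Let $H\subset E$ have dimension at most $cn/2$, and choose $u\in U_i$ such that evaluation at $u$ has maximal rank as a map $\mathcal L_i\to E/H$. By Lemma \ref{flanders} an element of the kernel has rank at most $\dim H+\dim\mathcal L_i<cn$. So the evaluation is injective. We can therefore successively choose $c'n$ vectors in each $U_i$, for some $c'>0$, whose images under fixed bases of the $\mathcal L_i$ are jointly linearly independent. If $\Xi\in\mathcal L_1\otimes\mathcal L_2\otimes\mathcal L_3$ were nonzero, its values on the resulting $(c'n)^3$ triples would have independent images in $S^3E$. This is a contradiction.
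\end{proof}

\section{Tangent spaces of large families}\label{sec_tan}

In this section we show that the cubic forms in a nearly largest family vary essentially through a space $\cK(N)$.

Let $\mathcal X\subset\cH_{n,k}$ be semi-algebraic. After passing to a subset of the same dimension we may assume that $\mathcal X$ is a manifold and that its points carry smoothly varying frames. Let $\cT$ be the tangent space at any point $F\in\mathcal X$. A dot denotes the derivative along an element of $\cT$.

Write \eqref{tang} as $\mathcal E(X_v,F)=0$, with $\mathcal E$ linear in the vector field. The next lemma is a form of Macaulay's growth bound.

\begin{lemma}\label{macaulay}
Let $\cT'\subset\cT$ be a subspace on which $\dot C=0$. Suppose that the series $\mathcal E(\dot X_v,F)$, for all $v$ and all elements of $\cT'$, lie in a space $\mathcal N$. Then $\dim\cT'\le(\dim\mathcal N)^{4/3}$. In particular, the kernel of $\dot C$ has dimension $O(n^{8/3})$.
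\end{lemma}

\begin{proof}
Let $H_j$ and $H'_j$ be the spaces of lowest homogeneous parts of degree $j$ of the series $\dot F\in\cT'$ and of the members of $\mathcal N$, respectively. Then $H_j=0$ for $j<4$. Differentiating \eqref{tang} gives $\partial_vH_j\subset H'_{j-1}$.

Fix a monomial order, and write the leading monomials of $H_j$ as non-decreasing $j$-tuples of indices. Deleting any entry yields a leading monomial of $H'_{j-1}$. The Loomis--Whitney inequality \cite{LW} bounds the $(j-1)$-th power of the size of a set of $j$-tuples by the product of the sizes of these $j$ projections. Hence $\dim H_j\le(\dim H'_{j-1})^{j/(j-1)}$, and we sum over $j\ge4$. For the last claim, the projective vector fields form a space of dimension $O(n^2)$.
\end{proof}

Now let $n\to\infty$ with $k/n\to\tau>0$. Apply Lemma \ref{span} to $\hat A(v,x)=(A_vx,A'_vx)$ for all $2\le j\le\log n$, and put $\Sigma_j=\hat A(R_j,Y_j)$. We may assume that $E_j$ and $\Sigma_j$ vary smoothly on $\mathcal X$.

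A linear condition holds {\sl almost everywhere} (a.e.) if it holds on a subspace of $\cT$ of codimension $o(n^3)$. For instance $\dot\beta=\dot\mu=\dot\lambda=\dot\nu=0$ a.e., and we impose this in all a.e.\ statements. Then
\begin{equation}\label{dotC}
\dot C(x,y,z)=-\la\dot A_xy,z\ra-\la\dot A_xz,y\ra.
\end{equation}
To {\sl freeze} a vector $u$ means to impose $\dot A_u=0$ and $\dot A_xu=\dot A_x^*u=0$ for all $x$. This amounts to at most $3n^2$ conditions and implies $\dot C(u,E,E)=0$. Any small subspace is frozen a.e.

We say that $\cT$ {\sl fills} $\cK$ if $\dot C\in\cK$ a.e.\ and $\dim\cT\ge\dim\cK-o(n^3)$. In that case, by Lemma \ref{macaulay}, Lemma \ref{vanish} applies to every identity which $\dot C$ satisfies a.e.

\begin{lemma}\label{rel}
Let $U$ be small, and let $j\to\infty$ with $j\le\log n$. Then a.e.

(i) $(\dot A_xy,\dot A_x^*y)\in\Sigma_j$ for all $x,y$;

(ii) $\dot A_x\sigma=\dot A_x^*\sigma'$ for all $x$ and all $(\sigma,\sigma')\in\hat A(U,U)$;

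(iii) $\dot C(A_UU,A_{R_j}Y_j,E)=0$, provided that $j^2\dim U=o(n)$.
\end{lemma}

\begin{proof}
(i) Impose the $O(n^2)$ conditions that $E_j$ and $\Sigma_j$ be stationary. Differentiate $\hat A(E_j,E_j)\subset\Sigma_j$, and freeze a complement of $E_j$.

(ii) For frozen $u,v$ we compute $\dot T_4$ from \eqref{e3} in two ways:
\begin{equation}\label{T4}
\dot T_4(u,v,x,y)=-\dot C(A_uv,x,y),\qquad\dot T_4(x,y,u,v)=-C(\dot A_xy,u,v).
\end{equation}
Put $(\sigma,\sigma')=\hat A(u,v)$. By \eqref{dotC} and \eqref{e2} the right sides are $\la\dot A_xy,\sigma\ra+\la\dot A_x\sigma,y\ra$ and $\la\dot A_xy,\sigma+\sigma'\ra$. They agree because $\dot T_4$ is symmetric.

(iii) Freeze the small subspace $U+R_j+Y_j+A_UR_j$. Let $u,v\in U$, $x\in R_j$, $y\in Y_j$, $z\in E$. By \eqref{T4}, $\dot T_4$ vanishes if three of its arguments are frozen. We differentiate \eqref{e4} and evaluate on these five vectors. Every term involving $\beta$ or $\mu$ has a frozen argument in $\dot C$ and drops out. Taking $z$ as the direction of the partial derivative, we get $\dot T_5(z,u,v,x,y)=0$. Taking $u$ instead and using \eqref{T4}, we get
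\[ \dot T_5(u,v,x,y,z)=\dot C(A_uv,A_xy,z)+\dot C(A_ux,A_vy,z)+\dot C(A_uy,A_vx,z). \]
The last two terms vanish because $A_ux$ and $A_vx$ are frozen.
\end{proof}

\begin{lemma}\label{fill}
(a) Let $\dim\mathcal X\ge\dhom-o(n^3)$. Then $\cT$ fills $\cK(N)$ for a subspace $N$ with $a,b,b'\ge\eta n$, and a.e.
\begin{equation}\label{AN}
\dot A_xE\subset N\subset\ker\dot A_x\qquad\mbox{for all }x.
\end{equation}
Moreover, $N\subset A_UU$ and $N^\perp\lesssim A'_UU$ for some small $U$.

(b) Let $\mathcal X\subset\cJ_{n,k}$ carry the frames $A_v=L_v$, and let $\dim\mathcal X\ge\dpar-o(n^3)$. Then $\cT$ fills $\cK(Z^\perp)$ for an isotropic $Z$ with $a,b\ge\eta n$. Moreover, $Z^\perp\lesssim U\bullet U$ for some small $U$.
\end{lemma}

\begin{proof}
Let $i=\lfloor\log n\rfloor$, and let $j\to\infty$ with $j^2=o(i)$. Put $U=R_i+Y_i$ and $\Sigma=\Sigma_i\cap\Sigma_j$. Let $S_1,S_2$ be the two projections of $\Sigma$ to $E$, and $S=S_1+S_2$.

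By Lemma \ref{rel}, a.e.\ we have $\dot A_xE\subset S_1$, $\dot A_x^*E\subset S_2$ and $\dot C(S_1,S_1,E)=0$. In particular $\dot C(S^\perp,E,E)=0$. For two elements $(\sigma_1,\sigma_1')$, $(\sigma_2,\sigma_2')$ of $\Sigma$, part (ii) of that lemma gives
\[ \la\dot A_x\sigma_1,\sigma_2\ra=\la\sigma_1',\dot A_x\sigma_2\ra=\la\dot A_x\sigma_1',\sigma_2'\ra. \]
Hence also $\dot C(S_2,S_2,E)=0$.

Put $M_l=S_l+S^\perp$ and $Z_0=M_1\cap M_2$. Choose $E=Z_0\oplus W\oplus W'\oplus V$ with $M_1=Z_0\oplus W$ and $M_2=Z_0\oplus W'$, and let $b_0=\dim Z_0/S^\perp$. Since $S\cap S^\perp$ is isotropic, we have $a=\dim(S\cap S^\perp)\le k$. We also have $2a+b_0+b+b'\le n$. The cubic forms which obey the three conditions found for $\dot C$ form a space of dimension
\begin{equation}\label{count}
f(a,b,b')+b_0\binom{a+1}2=f(a,b+b_0,b')-ab_0b'.
\end{equation}
By Lemma \ref{macaulay} this number is at least $\dim\mathcal X-o(n^3)$.

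In case (b) we have $S_1=S_2$ and $b=b'=0$. By the remark after \eqref{asy}, $(a,b_0)$ is asymptotically optimal. For $Z=S\cap S^\perp$ this gives $S\approx Z^\perp$, and the assertions follow.

In case (a) the triple $(a,b+b_0,b')$ is asymptotically optimal, and then \eqref{count} forces $b_0=o(n)$. So $\cT$ fills the space $\cK$ of our decomposition, and $\dim M_l=n/2+o(n)$.

By Lemma \ref{rel}(ii), $\dot A_xS_1\subset S_2$ a.e. Together with $\dot A_xS_2^\perp=0$ this gives $\dot C(E,S_1,S_2^\perp)=0$. Lemma \ref{vanish} for the triples $(\pi_V,\pi_W,\pi_V)$ and $(\pi_V,\pi_W,\pi_{W'})$ yields $S_2^\perp\lesssim M_1$. This holds along the whole sequence, since the argument applies to every subsequence. As $S_2\subset M_2$, comparing dimensions gives $S_2^\perp\approx M_1$ and $S_2\approx M_2$. By symmetry $S_1\approx M_1$.

Put $N=S_1$. Then $N\approx M_1$ and $N^\perp\approx M_2$, so a decomposition adapted to $N$ has the same dimensions up to $o(n)$. Freezing a complement of $N\cap S_2^\perp$ in $N$ gives \eqref{AN}, and \eqref{AN} implies $\dot C\in\cK(N)$.
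\end{proof}

\section{Homogeneous hypersurfaces}\label{sec_hom}

In this section we prove the generic classification of homogeneous hypersurfaces. We first show that the members of a nearly largest family have reduced frames of small defect. We then show that a positive defect lowers the dimension.

\subsection{Reduction of the frame}

Assume the hypothesis of Lemma \ref{fill}(a), and fix a decomposition adapted to $N$.

\begin{lemma}\label{scalars}
There are linear forms $\theta,\kappa,\kappa'$ with $\lambda=3\theta+\kappa-\kappa'$ such that the values of the bilinear map
\[ \Phi(v,x)=\big(A_vx-(\kappa+\theta)(v)x-\kappa(x)v,\ \ A'_vx-(\kappa'-\theta)(v)x-\kappa'(x)v\big) \]
span a subspace $\lesssim N\oplus N^\perp$.
\end{lemma}

\begin{proof}
Freeze an arbitrary vector $v$, and put $M=A_v$, $\Omega x=A_vx-A_xv$. By \eqref{e3},
\begin{align*}
\dot T_4(v,x,y,z)&=\lambda_v\dot C(x,y,z)-\dot C(Mx,y,z)-\dot C(x,My,z)-\dot C(x,y,Mz),\\
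\dot T_4(x,v,y,z)&=-\dot C(A_xv,y,z)-C(v,\dot A_xy,z)-C(v,y,\dot A_xz).
\end{align*}
Equating these and using \eqref{e2} and \eqref{dotC}, we get
\begin{equation}\label{R3}
\dot C(\Omega x,y,z)=\la[\dot A_x,M]y,z\ra+\la[\dot A_x,M]z,y\ra.
\end{equation}
For $y\in N$ this becomes, by \eqref{AN},
\begin{equation}\label{R4}
\dot C(\Omega x,y,z)+\dot C(x,y,Mz)=\la\dot A_xMy,z\ra-\la\dot A_xz,M^*y\ra.
\end{equation}

We apply Lemma \ref{vanish} three times. Each conclusion holds on a subspace of codimension $o(n)$.

For $z\in N$, equation \eqref{R4} reads $\dot C(x,My,z)+\dot C(x,y,Mz)=0$. The triples $(\pi_V,\pi_V,\pi_W)$ and $(\pi_V,\pi_{W'},\pi_W)$ give $My\in N$.

For $z\in N^\perp$ the right side of \eqref{R4} is $\dot C(x,M^*y,z)$. The triple $(\pi_V,\pi_V,\pi_{W'})$ gives $\pi_VM^*y=0$.

For $y\in N$ with these two properties and arbitrary $z$, the right side of \eqref{R4} is $\dot C(x,\pi_WM^*y,z)$. Hence
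\[ \pi_1\Omega x\otimes\pi_Wy\otimes\pi_3z+\pi_1x\otimes\pi_Wy\otimes\pi_3Mz=\pi_1x\otimes\pi_WM^*y\otimes\pi_3z \]
for $(\pi_1,\pi_3)=(\pi_V,\pi_V)$, $(\pi_V,\pi_{W'})$, $(\pi_{W'},\pi_V)$. So there are scalars $\alpha,\theta$ with $Mz\equiv\alpha z$ and $\Omega x\equiv\theta x$ modulo $N$, and with $\pi_WM^*y=(\alpha+\theta)\pi_Wy$.

The relations \eqref{AN} and \eqref{R3} are unchanged when $(\dot A,M,N)$ is replaced by $(\dot A^*,-M^*,N^\perp)$. So $M^*$ and $\Omega$ are also scalar modulo $N^\perp$. Applying $\pi_W$ and $\pi_V$ shows that these scalars are $\alpha+\theta$ and $\theta$.

The symmetry of $C$ gives $A'_xv=A'_vx+\Omega x$. Put $\kappa=\alpha-\theta$ and $\kappa'=\alpha+2\theta-\lambda_v$. For $x$ in a subspace of codimension $o(n)$ we have shown that
\[ \hat A(v,x)\equiv\big((\kappa+\theta)x,(\kappa'-\theta)x\big),\qquad\hat A(x,v)\equiv(\kappa x,\kappa'x)\pmod{N\oplus N^\perp}. \]
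The argument applies to every subsequence and every choice of $v$, so the bound $o(n)$ is uniform in $v$. The scalars are therefore unique and depend linearly on $v$.

Modulo $N\oplus N^\perp$, all maps $\Phi(v,\cdot)$ and $\Phi(\cdot,v)$ now have rank $o(n)$. By Lemma \ref{flanders} there is a splitting $E=E'\oplus U'$ with $U'$ small such that $\Phi(E,E')+\Phi(E',E)\lesssim N\oplus N^\perp$.

It remains to show that $\hat A(U',U')\lesssim N\oplus N^\perp$. For $(\sigma,\sigma')$ in this space, Lemma \ref{rel}(ii) and \eqref{AN} give $\dot A_x\sigma=\dot A_x^*\sigma'\in N\cap N^\perp$ a.e. Hence $\dot C(E,N,A_{U'}U')=0$ and $\dot C(E,N^\perp,A'_{U'}U')=0$. Lemma \ref{vanish} yields $A_{U'}U'\lesssim N$ and $A'_{U'}U'\lesssim N^\perp$.
\end{proof}

\begin{lemma}\label{reduce}
For large $n$, a transformation \eqref{gauge} takes $F$ to a germ with a reduced frame for which $K_1\approx N$ and $K_2\approx N^\perp$.
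\end{lemma}

\begin{proof}
Apply \eqref{gauge}, with $\kappa,\kappa'$ from Lemma \ref{scalars}, to the whole family $\mathcal X$ and its frames. By \eqref{gaugeA} this does not change $\dot A$. At the point $F$ we now have $\ell=\theta$, $N_1\lesssim N$ and $N_2\lesssim N^\perp$. The last assertion of Lemma \ref{fill}(a) gives the reverse relations. Hence $K_1\approx N$ and $K_2\approx N^\perp$. Put $Z=K_1\cap K_2$, so that $Z\approx N\cap N^\perp$. We must remove $\beta,\mu,\nu$.

Let $c_v=\beta_v-\mu_v$ and $p\in Z$. Since $P_vp=\ell(v)p$ and $\partial_pF_3=0$, equation \eqref{e3} gives
\[ -\partial_y\partial_v\partial_pF_4=\big\la\,\la p,y\ra c_v+\la c_v,y\ra p+\la c_v,p\ra y,\ x\,\big\ra. \]
This is symmetric in $v,y$. If $p\perp v$ and $\la p,y\ra=1$, it follows that $c_v\in\spa\{p,y,v\}$. Varying $p$ and $y$ gives $c_v\in\mathbb Rv$, so $c$ is a multiple of the identity. A further transformation \eqref{gauge} with $\kappa=\kappa'=0$ makes $\beta=\mu$. Then $\partial_pF_4=0$ for $p\in Z$.

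Let $u,v\in E$, and freeze $u,v,\beta_u,\beta_v$. Impose also $\dot A_xE\subset K_1$ and $\dot A_x^*E\subset K_2$, which hold a.e. The cubic forms on $E/Z^\perp$ form a space of dimension of order $n^3$, which lies in $\cK(N)$ up to $o(n^3)$ dimensions. Since $\cT$ fills $\cK(N)$, some tangent vector satisfying our conditions has a nonzero $\dot F_3$ in this space. For it, \eqref{dotC} gives $\dot A_xE\subset K_1\cap K_2=Z$. So \eqref{e3} gives $\dot F_4=0$, and \eqref{e4} gives
\[ \partial_y\dot F_5=\la\beta_y,x\ra\dot F_3-F_2\,\partial_{\beta_y}\dot F_3\qquad\mbox{for all }y. \]
On the one hand, $\partial_u\partial_v\dot F_5=\la\beta_v,u\ra\dot F_3=\la\beta_u,v\ra\dot F_3$. On the other hand, putting $y=x$ gives $5\dot F_5=\la\beta_x,x\ra\dot F_3-F_2\,(\beta\cdot\dot F_3)$. Applying $\partial_u\partial_v$ and comparing, we find
\[ 3\la\beta_v,u\ra\dot F_3=-\la u,v\ra\,\beta\cdot\dot F_3. \]
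Thus $\la\beta_v,u\ra=0$ whenever $u\perp v$, and $\beta=\beta_0I$ is a scalar. The same equation now gives $3\beta_0=-3\beta_0$. Hence $\beta=\mu=0$.

Finally, \eqref{e4} gives $\partial_v\partial_pF_5=2\nu_v\la p,x\ra F_2$ for $0\ne p\in Z$. So $\partial_pF_5$ is a function of $\nu_x$ alone, which is possible only if $\nu=0$.
\end{proof}

\subsection{The defect}

For a reduced frame write $a=\dim(K_1\cap K_2)$, $\dim K_1=a+b$, $\dim K_2=a+b'$, and $e=n-2a-b-b'$. Since $K_1\perp N_2$, we have $e\ge r$.

\begin{lemma}\label{defect}
The germs which have a reduced frame with given $a,b,b'$ and given defect $r\ge1$ form a set of dimension at most
\[ \dhom-eab'+O\big(e^2n+en^{5/3}\big). \]
The implied constant is absolute.
\end{lemma}

\begin{proof}
The orthogonal pair $K_1,K_2$ depends on at most $g(a)+bb'+en$ parameters, and $N_1,N_2,\ell$ on at most $2rn+n$ more. Fix all these data. We bound the tangent space $\cT$ of a smooth family of germs and reduced frames having them. On $\cT$ we have $\dot P_v=\dot A_v$ and $\dot P'_v=\dot A_v^*$, with images in $N_1$ and $N_2$.

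The space $\mathbb S=N_1/K_1\oplus N_2/K_2$ has dimension $2r$ and carries the symplectic form
\[ \omega\big((\sigma_1,\sigma_1'),(\sigma_2,\sigma_2')\big)=\la\sigma_1,\sigma_2'\ra-\la\sigma_1',\sigma_2\ra. \]
Let $\bar P(v,x)\in\mathbb S$ be the class of $(P_vx,P'_vx)$, and let $\Lambda=\bar P(E,E)$. By the definition of $N_1,N_2$, the space $\Lambda$ projects onto both summands. So its symplectic complement $\Lambda^\omega$ has dimension at most $r$ and meets each summand only in zero.

By \eqref{e2} and \eqref{e3}, $T_4(v,x,y,z)$ is the cyclic sum over $x,y,z$ of $\la P_vx,P_yz+P'_yz\ra$. Its symmetry in $v,x$ says that
\[ \omega\big(\bar P(v,x)-\bar P(x,v),\bar P(y,z)\big)+\omega\big(\bar P(v,y),\bar P(x,z)\big)+\omega\big(\bar P(v,z),\bar P(x,y)\big)=0. \]
Choose $U$ of dimension at most $4r$ with $\bar P(U,U)=\Lambda$. Impose the $O(r^2n)$ conditions that the derivative of $\bar P$ vanish on $U\times E$ and $E\times U$. Differentiating the identity with $v,y\in U$ then shows that the derivative of $\bar P$ takes values in $\Lambda^\omega$.

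If $x\in N_2^\perp$, then $\dot A_vx=0$, and hence $\dot A_v^*x\in K_2$. Similarly, $x\in N_1^\perp$ implies $\dot A_v^*x=0$ and $\dot A_vx\in K_1$. This has two consequences.

First, modulo $K_1+K_2$ the symmetric map $(v,x)\mapsto\dot A_vx+\dot A_v^*x$ takes values in a fixed space of dimension at most $r$. It factors through $E/(N_1\cap N_2)^\perp$, whose dimension is at most $a+2r$. So at most $r\binom{a+2r+1}2$ conditions ensure that $\dot C(E,E,K_1^\perp\cap K_2^\perp)=0$.

Second, $\dot C(E,N_i^\perp,K_i^\perp)=0$ for $i=1,2$. So $O(r^2n)$ conditions ensure that $\dot C(E,K_i^\perp,K_i^\perp)=0$.

Under these conditions $\dot C$ lies in a space of dimension $f(a,b,b')$. If $\dot C=0$, then $\dot A_v$ is skew with image in $N_1\cap N_2$. By \eqref{ruled}, skew operators with image in $K_1\cap K_2$ annihilate $F$. So Lemma \ref{macaulay} applies with $\dim\mathcal N\le2rn$. Altogether
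\[ \dim\cT\le f(a,b,b')+r\binom{a+1}2+O(r^2n)+(2rn)^{4/3}. \]
The lemma now follows from $r\le e$, from $d(a,b+e,b')\le\dhom$, and from the identity $f(a,b+e,b')=f(a,b,b')+e\binom{a+1}2+eab'$.
\end{proof}

\subsection{The generic homogeneous hypersurface}

\begin{theorem}\label{th_hom}
For every $\varepsilon>0$ there are $c>0$ and $n_0$ such that for $n\ge n_0$ and $\varepsilon n\le k\le n/2$ we have
\[ \dhom\le\dim\cH_{n,k}\le\dhom+3n. \]
Outside a semi-algebraic subset of dimension at most $\dhom-cn^2$, every member of $\cH_{n,k}$ is taken to one of the quartics \eqref{hom} by a projective transformation \eqref{gauge}.
\end{theorem}

\begin{proof}
By Lemma \ref{lower} it suffices to prove the second assertion. If it fails, there is a sequence $n\to\infty$, $k/n\to\tau\ge\varepsilon$, and there are families $\mathcal X$ of dimension at least $\dhom-o(n^2)$ none of whose members can be brought to the form \eqref{hom}. We prepare $\mathcal X$ as in Section \ref{sec_tan}.

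Fix a small $\rho>0$. Lemma \ref{reduce} holds for every choice of the points $F\in\mathcal X$. So for large $n$ every member of $\mathcal X$ is taken by \eqref{gauge} to a germ with a reduced frame for which $e\le\rho n$ and $a,b,b'\ge\eta n/2$.

Suppose that this frame has defect zero. Then $N_2\subset N_1^\perp$, and in a decomposition adapted to $N_1$ the spaces $W,W'$ have dimensions at least $b-e$ and $b'$. By Lemma \ref{model} the germ has the form \eqref{hom}, which was excluded.

Hence $e\ge r\ge1$, and Lemma \ref{defect} gives
\[ \dim\mathcal X\le\dhom+2n+1-\big(\tfrac14\eta^2-O(\rho)-o(1)\big)n^2. \]
For small $\rho$ this is a contradiction.
\end{proof}

\section{Improper affine hyperspheres}\label{sec_par}

In this section we prove the generic classification for parallel cubic form. Large and small index require different arguments.

Both use the linearised Jordan identity $[L_{x\bullet y},L_v]+[L_{y\bullet v},L_x]+[L_{v\bullet x},L_y]=0$. Putting $v=y$, applying it to $u$ and pairing with $x'$, we get
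\begin{equation}\label{jordan}
C(y^2,x\bullet u,x')-C(y^2,x\bullet x',u)+2C(x\bullet y,u\bullet y,x')-2C(x\bullet y,x'\bullet y,u)=0.
\end{equation}

\subsection{Large index}

Put $J^2=E\bullet E$ and $J^3=J^2\bullet E$. The annihilator of $J$ is $(J^2)^\perp$. Let $Z_J=J^2\cap(J^2)^\perp$.

\begin{lemma}\label{square}
In the situation of Lemma \ref{fill}(b) we have $Z_J\approx Z$.
\end{lemma}

\begin{proof}
We know that $Z^\perp\lesssim U\bullet U\subset J^2$. It suffices to show that $J^2\lesssim Z^\perp$.

For any $v$ freeze $U$, $v$ and $v\bullet U$. The derivative of the linearised Jordan identity gives $[\dot L_s,L_v]=0$ for $s\in U\bullet U$, that is, $\dot C(s,v\bullet y,z)=\dot C(s,y,v\bullet z)$. By Lemma \ref{vanish} for $(\pi_W,\pi_V,\pi_V)$ there is a scalar $\alpha$ such that $\pi_V(L_v-\alpha I)$ has rank $o(n)$. Then $L_v-\alpha I$ is singular, and nilpotency gives $\alpha=0$. The bound is uniform in $v$. By Lemma \ref{flanders} there is a splitting $E=E'\oplus U'$ with $U'$ small and $E\bullet E'\lesssim Z^\perp$.

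Let $j\to\infty$ so slowly that Lemma \ref{rel}(iii) applies to $U'$, and put $S=R_j\bullet Y_j$. Lemma \ref{rel}(i) gives $\dot C(E,E,S^\perp)=0$ a.e. By Lemma \ref{vanish} this implies $S^\perp\lesssim Z$, hence $Z^\perp\lesssim S$. Lemma \ref{rel}(iii) gives $\dot C(U'\bullet U',S,E)=0$ a.e. The triple $(\pi_V,\pi_W,\pi_V)$ now yields $U'\bullet U'\lesssim Z^\perp$.
\end{proof}

\begin{lemma}\label{loss}
Let $a=\dim Z_J$, $r=\dim(J^3+Z_J)/Z_J$, and $s\le\min(r,a/2)$. The forms in $\cK(Z_J^\perp)$ which occur as $\dot C$ for a tangent vector of a given smooth family in $\cJ_{n,k}$ form a subspace of codimension at least $s\binom{a-2s+1}2$.
\end{lemma}

\begin{proof}
Choose elements $w_i=y_i^2\bullet u_i$, $i\le s$, which are independent modulo $Z_J$. Choose linear forms $\xi_i$ which vanish on $Z_J$ and are dual to the $w_i$. Let $Q_1,\dots,Q_s$ be symmetric bilinear forms on $E/(Z_J^\perp+\spa\{y_i,u_i\})$, a space of dimension at least $a-2s$. Let $\psi(x,y,z)$ be the cyclic sum of $\sum_iQ_i(x,y)\xi_i(z)$. Then $\psi\in\cK(Z_J^\perp)$, and $\psi(x,y,w)=\sum_iQ_i(x,y)\xi_i(w)$ for $w\in Z_J^\perp$.

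Suppose that $\dot C=\psi$, and differentiate \eqref{jordan} with $y=y_i$, $u=u_i$. Differentiating the outer $C$ gives zero, because two of its arguments lie in $Z_J^\perp$. Differentiating a product gives a value of $\psi$ on its two factors and an element of $J^3$. This vanishes if one of the factors is $y_i$ or $u_i$. Only the product $x\bullet x'$ contributes, and we get $0=\psi(x,x',w_i)=Q_i(x,x')$. So the space of all such $\psi$, which has dimension at least $s\binom{a-2s+1}2$, contains no nonzero $\dot C$.
\end{proof}

\begin{lemma}\label{large}
For large $n$ and $k\ge n/300$, the members of $\cJ_{n,k}$ which are not of the form \eqref{par} form a set of dimension less than $\dpar$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of families $\mathcal X$ of such germs with $\dim\mathcal X\ge\dpar$. We may assume that $a$ and $r$ are constant on $\mathcal X$, and that $Z_J$ and $J^3+Z_J$ vary smoothly.

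Since $Z_J^\perp$ is the sum of $J^2$ and the annihilator, we have $Z_J^\perp\bullet E=J^3$. So the restriction of $C$ to $Z_J^\perp\times Z_J^\perp\times E$ factors, in its first two arguments, through the $r$-dimensional space $Z_J^\perp/(J^3+Z_J)^\perp$. If $r=0$, then $C\in\cK(Z_J^\perp)$ and the germ has the form \eqref{par}. Hence $r\ge1$.

By Lemmas \ref{fill} and \ref{square}, $\cT$ fills $\cK(Z_J^\perp)$, and $a\ge\eta n/2$. Lemma \ref{loss} therefore forces $r=o(n)$.

The subspaces $Z_J$ and $J^3+Z_J$, together with the restriction of $C$ above, depend on at most $g(a)+rn+r^2n$ parameters. A tangent vector along which they are stationary has $\dot C\in\cK(Z_J^\perp)$, and it is determined by $\dot C$. Lemma \ref{loss} with $s=r$ gives
\[ \dim\mathcal X\le d(a,n-2a,0)+rn+r^2n-r\binom{a-2r+1}2<\dpar \]
for large $n$. This is a contradiction.
\end{proof}

\subsection{Small index}

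\begin{lemma}\label{smallindex}
The conclusion of Lemma \ref{large} also holds for large $n$ and $1\le k\le n/300$.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal isotropic ideal of $J$. The $L_x$ induce self-adjoint operators on $Z^\perp/Z$ which generate a nilpotent algebra. If they were not all zero, some nonzero vector would lie both in their common kernel and in the sum of their images. It would be isotropic and would enlarge $Z$. Hence $E\bullet Z^\perp\subset Z$. By maximality $Z^\perp/Z$ is then definite, so $\dim Z=k$.

Fix $Z$, which accounts for $g(k)$ parameters, and a decomposition $E=Z\oplus W\oplus V$ adapted to $Z^\perp$. For $x,y\in V$ let $xy$ and $\alpha(x,y)$ be the components of $x\bullet y$ in $V$ and $W$. The algebra is determined by the nilpotent product $xy$ on $V$, the map $\alpha:S^2V\to W$, and $C|_V$. If the product is zero, the germ has the form \eqref{par}.

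The products whose values span a space of dimension $r\ge1$ depend on at most $2rk^2$ parameters, and the pairs $(\alpha,C|_V)$ on $f(k,n-2k,0)$. So it suffices to fix the product and $C|_V$ and to show that the possible $\alpha$ have codimension greater than $2rk^2$.

Let $k\le5000$, and choose $x\in V$ with $xx\ne0$. The Jordan identity gives $\alpha(xx,xx)=\alpha(x,x(xx))$. Since $x$ and $xx$ are independent, these are $n-2k$ independent conditions. This suffices for large $n$.

Let $k>5000$. Choose a basis $e_1,\dots,e_k$ of $V$ with $Ve_i\subset\spa\{e_l\,|\,l>i\}$, and let $V_1$ be the ideal spanned by the last $\lceil k/2\rceil$ basis vectors. Put $s=\lceil r/20\rceil$, and choose $y_1,\dots,y_s$ with independent squares $y_iy_i$. The subspace $V_2=V_1+\spa\{y_i,y_iy_i\}$ has codimension at least $k/3$ in $V$. Let $W_0\subset W$ be the span of the $\alpha(y_iy_i,V_1)$.

The symmetric products of the $y_iy_i$ with elements of $V_1$ span a subspace of $S^2V$ of dimension at least $s(k/2-s)\ge rk/60$. So the maps $\alpha$ with $\dim W_0\le36r$ have codimension at least
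\[ (rk/60-36r)(n-2k-36r)>2rk^2. \]

Now fix $\alpha|_{V_2\times V}$ with $\dim W_0>36r$. For arguments in $V$ we have
\[ -\tfrac12C(x\bullet y,u\bullet v,z)=\la\alpha(x,y),\alpha(uv,z)\ra+\la\alpha(u,v),\alpha(xy,z)\ra \]
up to terms which do not involve $\alpha$. Insert this into \eqref{jordan} with $y=y_i$ and $u\in V_1$. The difference $\chi:S^2(V/V_2)\to W$ of two possible maps $\alpha$ then satisfies the linear equations
\[ \la\chi(x,x'),\alpha(y_iy_i,u)\ra=2\la\chi(xy_i,x'),\alpha(y_i,u)\ra. \]
A solution with values in $W_0$ is zero. Otherwise take $x=e_l$, with $l$ maximal such that $\chi(e_l,\cdot)\ne0$. The right side vanishes, so $\chi(e_l,\cdot)$ is orthogonal to $W_0$, which is impossible because $W$ is definite. The solutions therefore have codimension at least $\frac12(k/3)^2\dim W_0>2rk^2$.
\end{proof}

The germs \eqref{par} form a set of dimension $\dpar$, so Lemmas \ref{large} and \ref{smallindex} give the following result.

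\begin{theorem}\label{th_par}
There is $n_0$ such that for all $n\ge n_0$ and $1\le k\le n/2$ we have
\[ \dim\cJ_{n,k}=\max_{0\le a\le k}\left[\binom{a+2}3+(n-2a-1)\binom{a+1}2+a(n-a)\right]. \]
Outside a semi-algebraic subset of smaller dimension, every member of $\cJ_{n,k}$ is one of the quartic graphs \eqref{par}.
\end{theorem}

Equivalently, this is the dimension of the set of nilpotent metrised Jordan algebra structures on a space of signature $(n-k,k)$. In almost all of them every product of four elements vanishes.

\section{Other classes of hypersurfaces}\label{sec_other}

In this section we apply Theorem \ref{th_hom} to the narrower notions of homogeneity used in affine differential geometry.

The Hessian determinant of \eqref{hom} is a constant multiple of $t^{b'-b}$. For $\ell=0$ the hypersurface is therefore an improper affine hypersphere, and the frame of Lemma \ref{model} consists of volume preserving affine fields. By Lemma \ref{lower} these germs alone already depend on $\dhom$ parameters. This gives the following result.

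\begin{corollary}
Theorem \ref{th_hom} remains true if $\cH_{n,k}$ is replaced by its subset of affinely homogeneous hypersurfaces, of equiaffinely homogeneous hypersurfaces, or of equiaffinely homogeneous affine hyperspheres.
\end{corollary}

For $k\ge2n/5$, formula \eqref{asy} gives $\dhom\sim\frac{\sqrt2-1}{12}n^3$ and $\dpar\sim\frac2{75}n^3$. More generally, the first limit in \eqref{asy} exceeds the second for every $\tau>0$. So the generic homogeneous affine hypersphere does not have parallel cubic form.

Our results have three limitations. We have not computed $n_0$. The dimensions refer to germs with a fixed 2-jet, and not to their equivalence classes. Finally, Theorem \ref{th_hom} does not cover $k=o(n)$. Some restriction on $k$ is necessary there, because for $k=0$ the family \eqref{hom} contains only the paraboloid.

\end{document}
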